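# Small mixed smoothness: sharp orders for integration, entropy, widths and sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the optimal cubature error on the Sobolev classes $\mathbf W^r_p$ of dominating mixed smoothness for $2<p<\infty$ and $1/p<r\le 1/2$, in every dimension. For arbitrary nodes, we construct a function of small norm that equals one at all the nodes and has a small integral. Applied to random nodes, the same construction gives the sharp order of the entropy numbers and Kolmogorov widths in the uniform norm, including the cases $p=\infty$ and $r=1/2$. For $r<1/2$ we also find the sharp order of sampling recovery in $L_q$, $1\le q\le p$.

## 1. Introduction

Throughout, $d\ge2$, $n\ge16$, and functions are real-valued on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Implied constants depend only on $d,p,r$.

Let $J_r$ be the Fourier multiplier with symbol $\prod_i\max(1,|\xi_i|)^{-r}$. Put $\|J_r\varphi\|_{r,p}=\|\varphi\|_p$, and let $\mathbf W^r_p$ be the unit ball of this norm. For $0<r<1$, the Nikol'skii class $\mathbf H^r_p$ consists of the $f$ with
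$$\|\nabla_h^Zf\|_p\le\prod_{i\in Z}|h_i|^r\qquad\text{for all }h\text{ and all }Z\subset\{1,\dots,d\},$$
where $\nabla_h^Z$ is the mixed first difference in the variables in $Z$.

For a class $\mathbf F$ of continuous functions define
$$\kappa_n(\mathbf F)=\inf_{x_i,\lambda_i}\sup_{f\in\mathbf F}\Big|\int f-\sum_{i=1}^n\lambda_if(x_i)\Big|,$$
$$\varrho_n(\mathbf F,L_q)=\inf_{x_i,\Phi}\sup_{f\in\mathbf F}\|f-\Phi(f(x_1),\dots,f(x_n))\|_q .$$
We write $\varrho_n^{\rm lin}$ when $\Phi$ must be linear. The entropy number $e_n(\mathbf F)$ is the infimum of the radii for which $2^n$ balls of $L_\infty$ cover $\mathbf F$. The Kolmogorov $n$-width of $\mathbf F$ in $L_\infty$ is $d_n(\mathbf F)$.

*Small smoothness* means $p>2$ and $1/p<r\le1/2$. Set
$$\tau_r(n)=\begin{cases}n^{-r}(\log n)^{(d-1)(1-r)},&r<1/2,\\ n^{-1/2}(\log n)^{(d-1)/2}(\log\log n)^{1/2},&r=1/2.\end{cases}$$

### Previous results

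**Integration.** For $1<p<\infty$ and $r>\max(1/p,1/2)$ one has $\kappa_n(\mathbf W^r_p)\asymp n^{-r}(\log n)^{(d-1)/2}$; see [5, Ch. 8]. For small smoothness, the bound $\kappa_n\lesssim\tau_r(n)$ is due to Temlyakov for $d=2$ (see [5]) and to M. and T. Ullrich [13] for all $d$ (see [8] for the periodic case). Its optimality is stated as open in [13]. To our knowledge, the best lower bound for arbitrary rules was Temlyakov's $n^{-r}(\log n)^{(d-1)/2}$ from 1990 [11].

**Entropy and widths in $L_\infty$.** These are the subject of Outstanding Open Problems 1.3 and 1.6 in [5]. Large smoothness was settled very recently by Bilyk, Neumayer and Ullrich [2], in their solution of the small ball problem for the Brownian sheet, and in the subsequent paper [14]. For $1/p<r<1/2$, Temlyakov and Ullrich [12] proved
$$e_n(\mathbf W^r_p),\ d_n(\mathbf W^r_p)\lesssim \tau_r(n)(\log n)^r,\qquad e_n(\mathbf H^r_p),\ d_n(\mathbf H^r_p)\lesssim n^{-r}(\log n)^{d-1+r}.\tag{1}$$
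For $\mathbf W^{1/2}_p$ they obtained $n^{-1/2}(\log n)^{d/2}(\log\log n)^{3/2}$. They left sharpness open. The large-smoothness Sobolev rate $n^{-r}(\log n)^{(d-1)r+1/2}$ is of smaller order than these bounds.

**Sampling.** For $1<p<\infty$ and $r>\max(1/p,1/2)$ one has $\varrho^{\rm lin}_n(\mathbf W^r_p,L_p)\asymp n^{-r}(\log n)^{(d-1)r}$. This was proved by Käßemodel, Neumayer and Ullrich [6] for $d=2$, $r<1$, and by Dũng [4] in general; the case $p=2$ was known earlier. For small smoothness, [12] transfers the upper bound (1) to recovery in $L_2$.

### New results

**Theorem 1.** Let $2<p<\infty$ and $1/p<r\le1/2$. Then
$$\kappa_n(\mathbf W^r_p)\asymp\tau_r(n).$$

**Theorem 2.** Let $2<p\le\infty$ and $1/p<r\le1/2$. Then
$$e_n(\mathbf W^r_p)\asymp d_n(\mathbf W^r_p)\asymp\tau_r(n)(\log n)^r .$$
If $r<1/2$, then also $e_n(\mathbf H^r_p)\asymp d_n(\mathbf H^r_p)\asymp n^{-r}(\log n)^{d-1+r}$.

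**Theorem 3.** Let $2<p<\infty$ and $1\le q\le p$. If $1/p<r<1/2$, then
$$\varrho_n(\mathbf W^r_p,L_q)\asymp\varrho_n^{\rm lin}(\mathbf W^r_p,L_q)\asymp n^{-r}(\log n)^{(d-1)(1-r)}.$$
If $r=1/2$, then $\tau_{1/2}(n)\lesssim\varrho_n\le\varrho^{\rm lin}_n\lesssim n^{-1/2}(\log n)^{(d-1)/2}(\log\log n)^{3d}$.

The lower bounds are new, apart from the case of $\mathbf H^r_p$ with $d=2$. The upper bound in Theorem 2 at $r=1/2$ and the upper bounds in Theorem 3 are also new.

Hyperbolic cross projections of rank $n$ have $L_p$-error $O(n^{-r}(\log n)^{(d-1)r})$. Together with [4], Theorem 3 therefore shows that, for $p>2$, function values achieve this order exactly when $r>1/2$.

We do not determine the power of $\log\log n$ in Theorem 3 at $r=1/2$. Theorems 1 and 3 do not cover $p=\infty$.

### The idea

Our starting point is the lower-bound construction in Kudryavtsev's work on the recovery of derivatives [7, Lemma 3.4.2], which has its roots in Bakhvalov's [1]. Dyadic boxes of volume about $1/n$ come in $L\asymp(\log n)^{d-1}$ shapes. For each shape one builds a function that by itself vanishes at all the nodes. One then adds these functions and separates the shapes by Littlewood–Paley theory. In a Sobolev norm this summation costs a factor $L^{1/2}$.

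We use boxes of volume about $1/(nL)$ instead. The boxes of *all* shapes around *all* nodes then cover at most half of the torus, so one exceptional set serves every shape. The summands become smoothings of a single bounded function, and the factor $L^{1/2}$ disappears. The smaller boxes cost only $L^r$, which is a gain when $r<1/2$.

The algorithm in Section 5 follows the idea of [6, 4]: correct sparse-grid interpolation by projections computed with scaled digital nets. Our contribution there is the analysis for $r\le1/2$.

## 2. Standard tools

From now on $2<p<\infty$ and $1/p<r\le1/2$, unless stated otherwise. For integer vectors, $|k|$ is the $\ell_1$-norm, and $\le$, $\wedge$, $\vee$, $(\cdot)_+$ act coordinatewise. For a number $s$ put $s_-=(-s)_+$.

**Littlewood–Paley theory** (see [5]). For $k\in\mathbb N_0^d$, let $\delta_k$ be the Fourier projection onto
$$\rho(k)=\{\xi:\lfloor2^{k_i-1}\rfloor\le|\xi_i|<2^{k_i}\text{ for all }i\}.$$
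Then
$$\|f\|_{r,p}\asymp\Big\|\Big(\sum_k4^{r|k|}|\delta_kf|^2\Big)^{1/2}\Big\|_p,\tag{2}$$
and this also holds with $r=0$. Hence, for $f\in\mathbf W^r_p$ and $f_k=\delta_kf$,
$$\sum_k4^{r|k|}\|f_k\|_2^2\lesssim1,\qquad\Big(\sum_{|k|=v}\|f_k\|_p^p\Big)^{1/p}\le\Big\|\Big(\sum_{|k|=v}|f_k|^2\Big)^{1/2}\Big\|_p\lesssim2^{-rv}.\tag{3}$$
Nikol'skii's inequality gives $\|f_k\|_\infty\lesssim2^{-(r-1/p)|k|}$. So $f=\sum f_k$ converges absolutely and uniformly.

**Averages.** A *$k$-cell* is a half-open dyadic box in $[0,1)^d$ with sides $2^{-k_i}$. A *$k$-step function* is constant on each $k$-cell. Let $E_k$ denote averaging over $k$-cells, and put
$$\Psi_k(x)=\prod_i2^{k_i}(1+2^{k_i}\|x_i\|)^{-2},$$
where $\|x_i\|$ is the distance to $\mathbb Z$. Jensen's inequality gives $(\Psi_k*|g|)^\theta\lesssim\Psi_k*|g|^\theta$ for $\theta\in\{2,p\}$.

The operators $E_k$ and $h\mapsto\Psi_k*h$ are positive and self-adjoint. They are dominated by a constant times the strong maximal operator $\mathcal M$, which is bounded on $L_t$ for $t>1$. If $S_i$ are such operators and $h_i\ge0$, then
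$$\Big\|\sum_iS_ih_i\Big\|_{p/2}\lesssim\Big\|\sum_ih_i\Big\|_{p/2}.\tag{4}$$
This follows by duality from $\int g\sum S_ih_i\lesssim\int\mathcal Mg\sum h_i$ for $g\ge0$.

**Haar projections.** In one variable let $D_k=E_k-E_{k-1}$, with $E_{-1}=0$. In several variables take tensor products, and put $D_A=\sum_{k\in A}D_k$. For finitely many pairwise disjoint finite sets $A$,
$$\Big\|\sum_AD_Ah_A\Big\|_p\lesssim\Big\|\Big(\sum_A|h_A|^2\Big)^{1/2}\Big\|_p.\tag{5}$$
To see this, take independent random signs $\epsilon_A$ and write the sum on the left as $\mathbb E\,(\sum\epsilon_AD_A)(\sum\epsilon_Ah_A)$. Then apply the unconditionality of the tensor Haar system and Khintchine's inequality.

## 3. The construction, and lower bounds for integration and sampling

Fix a smooth $\phi\ge0$ with compact support in $(-\frac12,\frac12)$ and $\int\phi=1$. Let $\phi_k$ be the periodization of $\prod_i2^{k_i}\phi(2^{k_i}x_i)$. It is supported in the box
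$$R_k=\prod_i(-2^{-k_i-1},2^{-k_i-1}),$$
which has volume $2^{-|k|}$.

**Lemma 4.** Let $\Gamma$ run through finitely many pairwise disjoint finite subsets of $\mathbb N_0^d$, and let $g_\Gamma\in L_p$. Then
$$F=\sum_\Gamma\sum_{k\in\Gamma}2^{-r|k|}\phi_k*g_\Gamma\qquad\text{satisfies}\qquad\|F\|_{r,p}\lesssim\Big(\sum_\Gamma\|g_\Gamma\|_p^2\Big)^{1/2}.$$
The constant does not depend on the sizes of the sets $\Gamma$.

*Proof.* We first show that
$$|\phi_k*\delta_jg|\lesssim2^{-|(j-k)_+|}\,\Psi_k*|\delta_jg|.\tag{6}$$
Take a Schwartz function $\zeta$ such that the Fourier transform of $\zeta'$ equals $1$ on $\frac12\le|t|\le1$. Use subscripts for $L_1$-normalized dyadic dilates.

In a coordinate with $j_i>k_i$, the convolution with $\delta_jg$ does not change if $\phi_{k_i}$ is replaced by
$$\phi_{k_i}*(\zeta')_{j_i}=2^{k_i-j_i}(\phi')_{k_i}*\zeta_{j_i}.$$
After periodization this is $O(2^{k_i-j_i}\Psi_{k_i})$. In the other coordinates use $\phi_{k_i}\lesssim\Psi_{k_i}$. This proves (6).

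Let $\Gamma(k)$ be the set containing $k$. Since $r\le1-r$, (6) gives
$$2^{r|j|}|\delta_jF|\lesssim\sum_k2^{-r|j-k|}\,\Psi_k*|\delta_jg_{\Gamma(k)}|.$$
Write $j=k+v$ with $v\in\mathbb Z^d$, and set $\delta_j=0$ for $j\notin\mathbb N_0^d$. By (2), Minkowski's inequality in $v$, Jensen's inequality and (4),
$$\|F\|_{r,p}\lesssim\sum_v2^{-r|v|}\Big\|\sum_\Gamma\sum_{k\in\Gamma}|\delta_{k+v}g_\Gamma|^2\Big\|_{p/2}^{1/2}\lesssim\Big(\sum_\Gamma\Big\|\sum_j|\delta_jg_\Gamma|^2\Big\|_{p/2}\Big)^{1/2}.$$
Now apply (2) with $r=0$ to each $g_\Gamma$. ∎

Let $m$ be a large integer, $L=m^{d-1}$ and $s^*=\lfloor\log_2L\rfloor$. For $0\le s\le s^*$, the layer $\{k\in\mathbb N_0^d:|k|=m+s\}$ has $L_s\asymp L$ elements. Fix a partition $\mathcal P_s$ of this layer into $O(L2^{-s})$ sets with at most $2^s$ elements each.

For a finite set $X\subset\mathbb T^d$ define
$$\Omega_\Gamma=X+\bigcup_{k\in\Gamma}R_k,\qquad u_{X,s}=\frac1{L_s}\sum_{\Gamma\in\mathcal P_s}\sum_{k\in\Gamma}\phi_k*\mathbf 1_{\Omega_\Gamma},$$
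and
$$u_X=u_{X,s^*}\quad\text{if }r<\tfrac12,\qquad u_X=\frac1{s^*+1}\sum_{s=0}^{s^*}u_{X,s}\quad\text{if }r=\tfrac12 .$$

**Proposition 5.** Each of the functions $u_{X,s}$ and $u_X$ is smooth, takes values in $[0,1]$, equals $1$ on $X$, and has integral at most $2^{-m}\#X$. Moreover, uniformly in $X$,
$$\|u_X\|_{r,p}\lesssim1/\tau_r(2^m),\qquad u_{X,0}\in C\,2^{rm}L^{-1}\,\mathbf H^r_\infty .$$

*Proof.* If $x\in X$ and $k\in\Gamma$, then $x-R_k\subset\Omega_\Gamma$. Hence $\phi_k*\mathbf 1_{\Omega_\Gamma}(x)=1$. Also, $\Omega_\Gamma$ has measure at most $\#X\cdot2^s2^{-m-s}$. This proves the first sentence.

For $\Gamma\in\mathcal P_s$ put $g_\Gamma=2^{r(m+s)}L_s^{-1}\mathbf 1_{\Omega_\Gamma}$. Then $u_{X,s}$ has the form in Lemma 4, and
$$\sum_{\Gamma\in\mathcal P_s}\|g_\Gamma\|_p^2\lesssim4^{rm}L^{-1}2^{-(1-2r)s}.$$
For $r<1/2$ and $s=s^*$, this gives $\|u_X\|_{r,p}\lesssim2^{rm}L^{r-1}$. For $r=1/2$, apply Lemma 4 to all the layers at once, with the functions $g_\Gamma/(s^*+1)$. This gives $\|u_X\|_{r,p}^2\lesssim2^m/(L(s^*+1))$.

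Finally, $\|\nabla_h^Z\phi_k\|_1\lesssim\prod_{i\in Z}\min(1,2^{k_i}|h_i|)$. Therefore
$$\frac{\|\nabla_h^Zu_{X,0}\|_\infty}{\prod_{i\in Z}|h_i|^r}\lesssim\frac{2^{rm}}L\sum_{k\in\mathbb N_0^d}\ \prod_{i\in Z}\frac{\min(1,2^{k_i}|h_i|)}{(2^{k_i}|h_i|)^r}\prod_{i\notin Z}2^{-rk_i}\lesssim\frac{2^{rm}}L.\qquad∎$$

**Proof of the lower bounds in Theorems 1 and 3.** Let $X$ be any set of at most $n$ nodes. Choose $m$ with $2n\le2^m<4n$. By Proposition 5, for a small constant $c>0$ the function
$$f=c\,\tau_r(n)(1-u_X)$$
belongs to $\mathbf W^r_p$. It vanishes on $X$, and $\|f\|_q\ge\int f\ge c\,\tau_r(n)/2$. Every method based on $X$ returns the same answer for $f$ and $-f$. So its error on one of them is at least $c\,\tau_r(n)/2$. ∎

## 4. Entropy numbers and Kolmogorov widths

### 4.1. Random nodes

For random $X$, the function $u_X$ is large only on a very small set. It therefore carries much information about $X$.

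**Lemma 6.** For large $m$, at least $2^{cm2^m}$ balls of radius $1/4$ in $L_\infty$ are needed to cover the family $\{u_X\}_X$. The same holds for $\{u_{X,0}\}_X$.

*Proof.* Fix $s$, and put $M=m+s$ and $U_s=u_{\{0\},s}$. For almost every $z$ we can define
$$\nu_i(z)=\max\{j\ge0:\|z_i\|\le2^{-j}\},\qquad\sigma(z)=(|\nu(z)|-M)_+ .$$

*Step 1: a pointwise bound.* Let $|k|=|k'|=M$, put $j=k\wedge k'$, and write $|j|=M-t$. The function $\phi_k*\mathbf 1_{R_{k'}}$ vanishes unless $j\le\nu(z)$. It is at most $C2^{M-|k\vee k'|}=C2^{-t}$.

For given $t$ there are at most $(\sigma(z)+t+1)^{d-1}$ such $j\le\nu(z)$. Each comes from at most $(t+1)^{2d}$ pairs $(k,k')$. Hence, for some $C_1\ge1$,
$$U_s(z)\le\frac1{L_s}\sum_{k,k'}\phi_k*\mathbf 1_{R_{k'}}(z)\le C_1\Big(\frac{1+\sigma(z)}m\Big)^{d-1}.\tag{7}$$
Since $U_s\le1$ and $d\ge2$, it follows that $U_s\le U_s^{1/(d-1)}\le C_1(1+\sigma)/m$.

*Step 2: an exponential moment.* Put $\lambda=m/(2C_1)$, so that $\lambda U_s\le(1+\sigma)/2$. For $l\ge1$, the set $\{\sigma=l\}$ has measure
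$$\lesssim(M+l)^{d-1}2^{-M-l}\lesssim L(1+l)^{d-1}2^{-m-l}.$$
Use $\int U_s\le2^{-m}$ on $\{\sigma=0\}$ and (7) elsewhere. Since $e^{1/2}<2$, we get
$$\int(e^{\lambda U_s}-1)\le\lambda\int U_se^{\lambda U_s}\lesssim\lambda2^{-m}\sum_{l\ge0}(1+l)^{2d}e^{l/2}2^{-l}\lesssim\lambda2^{-m}.$$
By convexity, $U=u_{\{0\}}$ satisfies $\int(e^{\lambda U}-1)\le C_2\lambda2^{-m}$ for some constant $C_2$.

*Step 3: counting.* Let $N=\lfloor2^m/(4C_2)\rfloor$, and let $X=(x_1,\dots,x_N)$ consist of independent uniform points. The indicator of a union is at most the sum of the indicators, so $u_X(y)\le\sum_iU(y-x_i)$. Thus, for every $y$,
$$\mathbb P\big(u_X(y)\ge\tfrac12\big)\le e^{-\lambda/2}(1+C_2\lambda2^{-m})^N\le e^{-\lambda/4}.$$
Call $X$ *good* if $\{u_X\ge\frac12\}$ has measure at most $2e^{-\lambda/4}$. By Fubini's theorem and Markov's inequality, $X$ is good with probability at least $1/2$.

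Suppose that a ball of radius $1/4$ contains $u_Y$ for a good $Y$. If it also contains $u_X$, then $u_Y(x_i)\ge u_X(x_i)-\frac12=\frac12$ for every $i$. This event has probability at most $(2e^{-\lambda/4})^N$. A cover therefore has at least $\frac12(e^{\lambda/4}/2)^N\ge2^{cm2^m}$ balls.

The proof for $u_{X,0}$ is the same, with $U=U_0$. ∎

Given a large $n$, take the least $m$ with $cm2^m>n$. Then $2^m\asymp n/\log n$. Proposition 5 and Lemma 6 give
$$e_n(\mathbf W^r_p)\gtrsim\tau_r(2^m)\asymp\tau_r(n)(\log n)^r,\qquad e_n(\mathbf H^r_\infty)\gtrsim2^{-rm}L\asymp n^{-r}(\log n)^{d-1+r}.\tag{8}$$

### 4.2. The upper bound at $r=1/2$

We use two published estimates.

* Pajor and Tomczak-Jaegermann [9]: if $T:\ell_2^D\to L_\infty$ is linear and $g$ is a standard Gaussian vector, then $d_N(TB_2^D)\le CN^{-1/2}\,\mathbb E\|Tg\|_\infty$.
* Temlyakov and Ullrich [12, §5]: for $1\le N\le2^v$, the class $\{\sum_{|k|=v}f_k:f\in\mathbf W^r_p\}$ has $d_N\lesssim2^{-rv}(2^v/N)^{1/p}v^{(d-1)(1-1/p)+1/p}$.

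Let $r=1/2$, $n=2^m$, $\gamma=\frac12-\frac1p$ and $\Lambda=(d+1)/\gamma$. Put
$$v_0=m-(d-1)\log_2m,\qquad v_1=m+\Lambda\log_2m,\qquad v_2=\Lambda m .$$
Split $f\in\mathbf W^{1/2}_p$ into four parts according to $|k|$.

1. The part with $|k|\le v_0$ lies in a fixed space of dimension $O(n)$.

2. The part with $v_0<|k|\le v_1$ lies in the unit ball of the Hilbert norm $\|\cdot\|_{1/2,2}$ on these frequencies. At each point, the associated Gaussian polynomial has variance
$$\sum_\xi\prod_i\max(1,|\xi_i|)^{-1}\lesssim\#\{k:v_0<|k|\le v_1\}\lesssim m^{d-1}\log m .$$
Its supremum is comparable to its maximum on a grid of $2^{O(m)}$ points, so the expected supremum is $O((m^d\log m)^{1/2})$. By [9], $n$ dimensions give error $O(n^{-1/2}m^{d/2}(\log m)^{1/2})$.

3. Give $\lceil n/m\rceil$ dimensions to each layer $v_1<v\le v_2$. By [12], the total error is $\lesssim2^{-\gamma v_1}n^{-1/p}m^{d+1}=n^{-1/2}$.

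4. The part with $|k|>v_2$ has uniform norm $\lesssim m^{d-1}2^{-\gamma v_2}\lesssim n^{-1/2}$.

The total dimension is $O(n)$. Hence
$$d_n(\mathbf W^{1/2}_p)\lesssim\tau_{1/2}(n)(\log n)^{1/2}.\tag{9}$$

### 4.3. Proof of Theorem 2

Let $\mathbf F$ be one of the classes in Theorem 2, and let $\beta(n)$ be the claimed order. By (1) and (9), $d_n(\mathbf F)\lesssim\beta(n)$. For $p=\infty$ this follows by inclusion in a class with finite $p>1/r$. Carl's inequality [3],
$$n\,e_n(\mathbf F)\le C\max_{0\le k\le n}(k+1)d_k(\mathbf F),\tag{10}$$
then gives $e_n(\mathbf F)\lesssim\beta(n)$.

Since $\mathbf H^r_\infty\subset\mathbf H^r_p$, (8) gives $e_n(\mathbf F)\gtrsim\beta(n)$ for every class except $\mathbf W^r_\infty$.

For that class, fix a finite $p>1/r$. If $\|\varphi\|_{2p}\le1$, then $\|\varphi\mathbf 1_{\{|\varphi|>t\}}\|_p\le1/t$. So $\mathbf W^r_{2p}\subset t\,\mathbf W^r_\infty+t^{-1}\mathbf W^r_p$, and
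$$c\beta(n)\le e_{2n}(\mathbf W^r_{2p})\le t\,e_n(\mathbf W^r_\infty)+Ct^{-1}\beta(n).$$
Taking $t=2C/c$ yields $e_n(\mathbf W^r_\infty)\gtrsim\beta(n)$.

Finally, apply (10) with $Kn$ in place of $n$, where $K$ is an integer. Since $n^r\beta(n)$ is increasing,
$$K^{1-r}n\beta(n)\le Kn\,\beta(Kn)\lesssim n\beta(n)+Kn\,d_n(\mathbf F),$$
with a constant independent of $K$. A large fixed $K$ gives $d_n(\mathbf F)\gtrsim\beta(n)$. ∎

## 5. Upper bounds for integration and sampling

### 5.1. Local interpolation

In one variable let $I_jg(x)=g(2^{-j}\lfloor2^jx\rfloor)$, $I_{-1}=0$ and $\Delta_j=I_j-I_{j-1}$. Multi-indices denote tensor products. For a box of integers $B=\prod_i[a_i,b_i]\subset\mathbb N_0^d$ put
$$\Delta_B=\sum_{j\in B}\Delta_j=\bigotimes_i(I_{b_i}-I_{a_i-1}).$$
Write $j^\flat=((j_i-1)_+)_i$.

Fix $k\in\mathbb N_0^d$. Call $P=\bigotimes_iP_i$ *elementary with index* $j\in\mathbb N_0^d$ if

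* $P_i\in\{\pm I_{j_i},\pm I_{j_i-1}\}$ whenever $j_i\le k_i$, and
* $P_i=\Delta_{j_i}$ whenever $j_i>k_i$.

The range of such a $P$ consists of $j$-step functions.

**Lemma 7.** If $g$ has spectrum in $\rho(k)$, $P$ is elementary with index $j$, and $\theta\in\{2,p\}$, then pointwise
$$|Pg|^\theta\lesssim2^{|(k-j)_+|-\theta|(j-k)_+|}\,E_{(j\wedge k)^\flat}(\Psi_k*|g|^\theta).$$

*Proof.* We may assume $P\ne0$. Write $g=V_k*g$, where $V_k$ is a tensor product of periodized dilates of a Schwartz function whose Fourier transform is $1$ on $[-1,1]$. In each variable, $|V_{k_i}|\lesssim\Psi_{k_i}$ and $|V'_{k_i}|\lesssim2^{k_i}\Psi_{k_i}$. Shifts of size at most $2^{-k_i}$ change $\Psi_{k_i}$ by a bounded factor.

If $j_i\le k_i$, let $y_i$ be the node at which $P_i$ samples when evaluated at $x_i$. If $j_i>k_i$, let $y_i=x_i$ and use the mean value theorem in that variable. This gives
$$|Pg(x)|\lesssim2^{-|(j-k)_+|}(\Psi_k*|g|)(y).$$

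The function $G=\Psi_k*|g|^\theta$ varies by a bounded factor on each $k$-cell. The $k$-cell containing $y$ lies in the $(j\wedge k)^\flat$-cell containing $x$. The ratio of their volumes is at most $2^{d+|(k-j)_+|}$. So $G(y)\lesssim2^{|(k-j)_+|}E_{(j\wedge k)^\flat}G(x)$, and Jensen's inequality finishes the proof. ∎

For any $k$, the operator $\Delta_j$ is a sum of at most $2^d$ elementary operators with index $j$. Since $1/p<r<1$, Lemma 7 and (3) give, for $f\in\mathbf W^r_p$,
$$\|\Delta_jf\|_p\lesssim\sum_k2^{|(k-j)_+|/p-|(j-k)_+|-r|k|}\lesssim2^{-r|j|}.$$
Consequently,
$$\|f-I_{(K,\dots,K)}f\|_p\lesssim2^{-rK}.\tag{11}$$

### 5.2. Scaled nets

By Sobol' [10], there is $t_d$ with the following property. For every $b\ge0$ there is a set $\mathcal N_b\subset[0,1)^d$ of $2^{b+t_d}$ points with exactly $2^{t_d}$ points in each dyadic box of volume $2^{-b}$.

Let $a\in\mathbb N_0^d$ and $M\in\mathbb Z$. If $|a|\le M$, let $Q_a^Mh$ be the $a$-step function whose value on a cell is the mean of $h$ over the affine copy of $\mathcal N_{M-|a|}$ in that cell. If $|a|>M$, put $Q_a^M=0$.

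Let $h$ be a $j$-step function with $j\ge a$. If $|j|\le M$, then $(E_a-Q_a^M)h=0$. If $|j|>M$, the rule gives each $j$-cell at most $2^{|j|-M}$ times its relative volume. In that case
$$|(E_a-Q_a^M)h|\le2\cdot2^{(|j|-M)/\theta}(E_a|h|^\theta)^{1/\theta}.\tag{12}$$

Put $\Pi_{a,k}h=E_{(a\wedge k)^\flat}(\Psi_k*h)$, and let $\operatorname{dist}$ denote $\ell_1$-distance.

**Lemma 8.** Let $B=\prod_i[a_i,b_i]$, let $g$ have spectrum in $\rho(k)$, and put $s=|k|-M$. For $\theta\in\{2,p\}$,
$$|(E_a-Q_a^M)\Delta_Bg|\lesssim2^{s/\theta}\,2^{-(\operatorname{dist}(k,B)-s)_+/8}\,(\Pi_{a,k}|g|^\theta)^{1/\theta}.$$

*Proof.* In a coordinate with $k_i<a_i$, write $I_{b_i}-I_{a_i-1}=\sum_{j=a_i}^{b_i}\Delta_j$. In the other coordinates put $c=\min(k_i,b_i)$ and write
$$I_{b_i}-I_{a_i-1}=-I_{a_i-1}+I_c+\sum_{c<j\le b_i}\Delta_j,$$
giving the first two terms the indices $a_i$ and $c$.

This expands $\Delta_B$ into elementary operators $P$ with indices $j=j(P)\in B$. In each coordinate at most two terms have $j_i\le k_i$. Therefore
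$$\sum_P2^{-|(j-k)_+|/4}\lesssim1.\tag{13}$$

Only terms with $|j|>M$ contribute to the error. The index $a\wedge(j\wedge k)^\flat$ lies between $(a\wedge k)^\flat$ and $a\wedge k$. Hence $E_aE_{(j\wedge k)^\flat}\le2^dE_{(a\wedge k)^\flat}$ on nonnegative functions. Also $|j|+|(k-j)_+|=|k|+|(j-k)_+|$. Since $\theta\ge2$, (12) and Lemma 7 give
$$|(E_a-Q_a^M)Pg|\lesssim2^{s/\theta}\,2^{-|(j-k)_+|/2}\,(\Pi_{a,k}|g|^\theta)^{1/\theta}.$$

For $|j|>M$ we also have
$$\operatorname{dist}(k,B)\le|j-k|=|k|-|j|+2|(j-k)_+|\le s+2|(j-k)_+|.$$
Thus $2^{-|(j-k)_+|/4}\le2^{-(\operatorname{dist}(k,B)-s)_+/8}$. Sum over $P$ using (13). ∎

**Proof of the upper bound in Theorem 1.** This bound is known [13, 8]. Lemma 8 gives a short proof, which shows that the equal-weight rule $Q$ on $\mathcal N_M$ attains it.

Take $a=0$, $B=[0,K]^d$ and let $K\to\infty$. With $s=|k|-M$ we obtain
$$\Big|\int f_k-Qf_k\Big|\lesssim2^{s/\theta-s_-/8}\|f_k\|_\theta .$$
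Put $L=M^{d-1}$. Use $\theta=2$ for $s\le\log_2L$ and $\theta=p$ otherwise. By (3) and Hölder's inequality,
$$2^{rM}\Big|\int f-Qf\Big|\lesssim\Big(L\sum_{s\le\log_2L}2^{(1-2r)s-s_-/4}\Big)^{1/2}+\sum_{s>\log_2L}2^{-(r-1/p)s}(M+s)^{(d-1)(1-1/p)}.$$
The second term is $O(L^{1-r})$. The first is $O(L^{1-r})$ if $r<1/2$, and $O((L\log L)^{1/2})$ if $r=1/2$. ∎

### 5.3. Proof of the upper bounds in Theorem 3

It suffices to treat $q=p$.

**The algorithm.** Let $m$ be large, and let $\mu$ be the power of two with $m+2\le\mu<2(m+2)$. In this subsection put $K=\mu-2$, $L=\mu^{d-1}$ and $s^*=\log_2L$.

First consider one variable. For $T\in\{1,2,4,\dots,\mu/2\}$ let
$$\mathcal A_T=\{(2\nu+1)T-1:0\le\nu<\mu/(2T)\}.$$
For $a\in\mathcal A_T$ put $A_a=[a-T+1,a]$ and $B_a=[a,a+T-1]$.

The squares $A_a\times B_a$ partition $\{(k,j):0\le k\le j\le K\}$. Indeed, the smallest dyadic interval of integers containing $k$ and $j+1$ has $k$ in its left half, $A_a$, and $j+1$ in its right half, $B_a+1$.

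Now use $\Delta_j=\sum_{k\le j}D_k\Delta_j$ and $D_{A_a}=D_{A_a}E_a$, and take tensor products. This gives
$$I_{(K,\dots,K)}=\sum_T\sum_{a\in\mathcal A_T}D_{A_a}E_a\Delta_{B_a},$$
where now $T=(T_1,\dots,T_d)$ and $\mathcal A_T$, $A_a$, $B_a$ are Cartesian products.

For each $T$ choose an index $i^*$ at which $T_i$ is largest, and set
$$G_T=\prod_{i\ne i^*}\frac\mu{T_i},\qquad T_{\min}=\min_iT_i .$$
Since $d\ge2$, we have $G_T\ge\mu/T_{\min}\ge\prod_i(\mu/T_i)^{1/d}$. Hence
$$\sum_TG_T^{-\eta}\le C_\eta\qquad\text{for every }\eta>0.\tag{14}$$

If $r<1/2$, fix $\varepsilon>0$ with $r(1+\varepsilon)<1/2$. If $r=1/2$, let $\varepsilon=0$. Put $M_T=m-\lceil(1+\varepsilon)\log_2G_T\rceil$ and define the linear sampling operator
$$\mathcal Rf=\sum_T\sum_{a\in\mathcal A_T}D_{A_a}Q_a^{M_T}\Delta_{B_a}f .$$

**Number of samples.** A term with $|a|>M_T$ uses no samples. Any other term uses $O(\min(2^{M_T},2^{|a|+|T|}))$ samples. This is because the rule has $O(2^{M_T})$ nodes, each value of $\Delta_{B_a}f$ needs at most $2^d$ samples, and all these samples lie on one grid with at most $2^{|a|+|T|}$ points.

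Fix $T$ and the coordinates $a_i$ with $i\ne i^*$. There are at most $G_T$ choices of these coordinates. The remaining coordinate moves in steps of $2T_{i^*}\ge2|T|/d$. So only $O(1)$ of its values satisfy $M_T-|T|<|a|\le M_T$, and the smaller values contribute a geometric series. The total number of samples is
$$\lesssim\sum_TG_T2^{M_T}\le2^m\sum_TG_T^{-\varepsilon}.\tag{15}$$

**Error from one $T$ and one layer.** Let $f\in\mathbf W^r_p$. Then $I_{(K,\dots,K)}f-\mathcal Rf=\sum_T\mathcal E_Tf$, where
$$\mathcal E_T=\sum_{a\in\mathcal A_T}D_{A_a}(E_a-Q_a^{M_T})\Delta_{B_a}.$$
Fix $T$ and $v=M_T+s\ge0$. Put
$$f^{(v)}=\sum_{|k|=v}f_k,\qquad h_a=(E_a-Q_a^{M_T})\Delta_{B_a}f^{(v)} .$$
The sets $A_a$ are pairwise disjoint, so (5) gives
$$\|\mathcal E_Tf^{(v)}\|_p^2\lesssim\Big\|\sum_a|h_a|^2\Big\|_{p/2}.$$

Let $w_{a,k}=2^{-(\operatorname{dist}(k,B_a)-s)_+/8}$, and let $l_i$ be the distance from $k_i$ to $[a_i,a_i+T_i-1]$. Then
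$$w_{a,k}\le2^{-s_-/8}\prod_i2^{-(l_i-s_+)_+/8}.$$
The $i$-th factor has sum $O(T_i+s_+)$ over $k_i$, and sum $O(1+s_+/T_i)$ over $a_i$. On the layer $|k|=v$, the coordinate $k_{i^*}$ is determined by the others. With $\Theta_s=2^{-s_-/8}(1+s_+/T_{\min})^d$ we therefore have
$$\sum_{|k|=v}w_{a,k}\lesssim\frac L{G_T}\Theta_s,\qquad\sum_aw_{a,k}\lesssim\Theta_s.\tag{16}$$

Apply Lemma 8 with $\theta=2$, then the Cauchy–Schwarz inequality with (16), then (4) twice, and finally (3). This gives
$$\Big\|\sum_a|h_a|^2\Big\|_{p/2}\lesssim2^s\frac L{G_T}\Theta_s\Big\|\sum_{a,k}w_{a,k}\Pi_{a,k}|f_k|^2\Big\|_{p/2}\lesssim2^s\frac L{G_T}\Theta_s^2\,4^{-rv}.\tag{17}$$

Lemma 8 with $\theta=p$ gives $\|h_a\|_p\lesssim2^{s/p}\sum_kw_{a,k}\|f_k\|_p$. By (16), Hölder's inequality and (3),
$$\begin{aligned}\Big\|\sum_a|h_a|^2\Big\|_{p/2}\le\sum_a\|h_a\|_p^2&\lesssim4^{s/p}\frac L{G_T}\Theta_s^2\sum_{|k|=v}\|f_k\|_p^2\\&\lesssim4^{s/p}\frac L{G_T}\Theta_s^2\,(v+1)^{(d-1)(1-2/p)}4^{-rv}.\end{aligned}\tag{18}$$

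**Summation.** Use (17) for $s\le s^*$ and (18) for $s>s^*$. Then
$$\|\mathcal E_Tf\|_p\lesssim2^{-rM_T}\Big(\frac L{G_T}\Big)^{1/2}\Big[\sum_{s\le s^*}\Theta_s2^{(1/2-r)s}+\sum_{s>s^*}\Theta_s2^{-(r-1/p)s}(\mu+s)^{(d-1)(1/2-1/p)}\Big].$$

For $s>s^*$ we have $\Theta_s\le\Theta_{s^*}(1+s-s^*)^d$ and $\mu+s\lesssim\mu(1+s-s^*)$. So the second sum is $O(\Theta_{s^*}L^{1/2-r})$. The first sum satisfies the same bound if $r<1/2$, and is $O(s^*\Theta_{s^*})$ if $r=1/2$.

Moreover,
$$\frac{s^*}{T_{\min}}=(d-1)\frac{\log_2(\mu/T_{\min})+\log_2T_{\min}}{T_{\min}}\lesssim1+\log G_T,$$
so $\Theta_{s^*}\lesssim(1+\log G_T)^d$.

If $r<1/2$, then (11) and (14) yield
$$\|f-\mathcal Rf\|_p\lesssim2^{-rm}+2^{-rm}L^{1-r}\sum_TG_T^{\,r(1+\varepsilon)-1/2}(1+\log G_T)^d\lesssim2^{-rm}m^{(d-1)(1-r)}.$$
By (14) and (15), $\mathcal R$ uses $O(2^m)$ samples. This is the claimed bound.

If $r=1/2$, there are $O((\log m)^d)$ vectors $T$, and $\log G_T\lesssim\log m$. So $\mathcal R$ uses $O(2^m(\log m)^d)$ samples and has error $O(2^{-m/2}L^{1/2}(\log m)^{2d+1})$. In terms of the number $n$ of samples, the error is
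$$O\big(n^{-1/2}(\log n)^{(d-1)/2}(\log\log n)^{5d/2+1}\big),$$
and $5d/2+1\le3d$. ∎
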